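# The zero-viscosity limit for the nonstandard Cahn–Hilliard system of Podio-Guidugli

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colli, Gilardi, Podio-Guidugli and Sprekels regularized the system
$$2\rho\mu_t+\mu\rho_t=\Delta\mu,\qquad -\Delta\rho+f'(\rho)=\mu$$
by two viscosities $\varepsilon,\delta$, and passed to the limit $\varepsilon\to0$ with $\delta$ fixed. We let both tend to zero. We prove global existence for the unregularized system in dimension $d\le3$, for large data and every real-analytic potential in their class, including the logarithmic double well. The solution is a strong limit of viscous solutions driven by an external microforce of size $o(\sqrt\delta)$. Without that force, we obtain a relaxed limit equation for every potential in their class, and strong convergence to a solution in several nonconvex cases.

## 1. Introduction and results

Let $\Omega\subset\mathbb R^d$, $d\le3$, be bounded, connected and smooth. Put
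$$H=L^2(\Omega),\qquad V=H^1(\Omega),\qquad W=\{v\in H^2(\Omega):\partial_\nu v=0\}.$$
The norm and scalar product of $H$ are $\|\cdot\|$ and $(\cdot,\cdot)$. The space $W$ is an algebra and embeds compactly in $C(\overline\Omega)$.

Podio-Guidugli's model of phase segregation [10] is
$$2\rho\mu_t+\mu\rho_t=\Delta\mu,\qquad-\Delta\rho+f'(\rho)=\mu,\tag{1.1}$$
with homogeneous Neumann conditions. Its regularization is
$$(\varepsilon+2\rho)\mu_t+\mu\rho_t=\Delta\mu,\tag{1.2}$$
$$\delta\rho_t-\Delta\rho+f'(\rho)=\mu+\gamma,\tag{1.3}$$
with $\varepsilon,\delta\in(0,1]$ and $(\mu,\rho)(0)=(\mu_0,\rho_0)$. Here $\gamma$ is the external microforce of the model, which is zero in [1, 2]. Throughout we make the basic assumptions of [1].

**(A1)** $f=f_1+f_2$ on $(0,1)$, where $f_1$ is $C^1$ and convex, $f_1'(0+)=-\infty$, $f_1'(1-)=+\infty$, and $f_2$ is $C^2$ with $f_2''$ bounded.

**(A2)** $\mu_0\in V$, $\mu_0\ge0$, $\rho_0\in W$, $0<\rho_0<1$ in $\Omega$, and $f'(\rho_0)\in H$.

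The main example is
$$f(\rho)=\rho\ln\rho+(1-\rho)\ln(1-\rho)+\chi\rho(1-\rho),\tag{1.4}$$
which is a double well for $\chi>2$.

### Previous results

For $\gamma=0$ and every $T$, [2, Theorem 2.1] gives a solution of (1.2)–(1.3) with
$$\begin{gathered}\mu\in H^1(0,T;H)\cap L^2(0,T;W),\qquad \rho\in W^{1,\infty}(0,T;H)\cap L^\infty(0,T;W),\\ \mu\ge0,\qquad 0<\rho<1\ \text{a.e.},\qquad f'(\rho)\in L^\infty(0,T;H).\end{gathered}\tag{1.5}$$
It is stated for $d=3$; as noted there, lower dimensions need only minor changes. Solutions on $[0,\infty)$ are constructed in [1].

The main theorem of [1] fixes $\delta>0$ and assumes also $\inf\rho_0>0$. It shows that, as $\varepsilon\to0$, a subsequence converges to a weak solution of the system with $\varepsilon=0$. The authors call the limit in both parameters "the challenging final aim" of their project.

Later work treats nonlinear mobilities [4] and vanishing diffusion [5], always with $\delta>0$. For a variant with dynamic boundary conditions, [3] obtains a unique strong solution in the limit $\varepsilon\to0$. That paper describes the limit $\delta\to0$ as "extremely difficult" and recalls that uniqueness can fail for $\delta=0$. I know of no earlier general existence theorem for (1.1), and no result on the limit $\delta\to0$.

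Vanishing viscosity for gradient flows of a *prescribed* time-dependent energy is studied in [7, 8]. The compactness theorem of [8] assumes that the critical set is totally disconnected at all but countably many times. Here the energy depends on a second unknown, and no such property is known in general.

### New results

For smooth positive $\rho$ we have $2\rho\mu_t+\mu\rho_t=2\sqrt\rho\,(\sqrt\rho\,\mu)_t$. The right side remains meaningful when $\rho$ jumps in time. Set
$$w_0=\sqrt{\rho_0}\,\mu_0,\qquad E(v)=\int_\Omega\tfrac12|\nabla v|^2+f(v).$$

**Definition.** A *global solution* of (1.1) is a pair $(\mu,\rho)$ with the following properties.

- $\rho\in L^\infty(0,\infty;W)$, $\operatorname{ess\,inf}\rho>0$, $\rho<1$ a.e., and $f'(\rho)\in L^\infty(0,\infty;H)$.
- $0\le\mu\in L^\infty(0,\infty;H)\cap L^2_{\rm loc}((0,\infty);W)$.
- $w=\sqrt\rho\,\mu\in C([0,\infty);H)\cap H^1_{\rm loc}((0,\infty);H)$, and $w(0)=w_0$.
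- Almost everywhere in $\Omega\times(0,\infty)$,
$$2\sqrt\rho\,w_t=\Delta\mu,\qquad-\Delta\rho+f'(\rho)=\mu.\tag{1.6}$$

It is *dissipative* if $E(\rho)-2\int_\Omega\rho\mu$ agrees a.e. with a nonincreasing function of time bounded above by $E(\rho_0)-2\int_\Omega\rho_0\mu_0$.

Only one initial condition can survive, because the data need not satisfy the elliptic equation.

For viscous solutions $(\mu_n,\rho_n)$ with parameters $(\varepsilon_n,\delta_n)$, write $w_n=(\rho_n+\varepsilon_n/2)^{1/2}\mu_n$. We say that they *converge strongly* to $(\mu,\rho)$ if, for every $T$,
$$w_n\to w\ \text{ in }C([0,T];H),\qquad \mu_n\to\mu,\quad \rho_n\to\rho\ \text{ in }L^2(0,T;V).$$

**Theorem 1 (global existence without viscosity).** Assume (A1), (A2), and that $f$ is real-analytic on $(0,1)$. Let $(\varepsilon_n,\delta_n)\to(0,0)$. Then (1.1) has a dissipative global solution $(\mu,\rho)$ with the following properties.

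**(a)** Along a subsequence, it is the strong limit of solutions of (1.2)–(1.3) with data $(\mu_0,\rho_0)$ and microforces satisfying $\|\gamma_n\|_{L^2(\Omega\times(0,\infty))}=o(\sqrt{\delta_n})$.

**(b)** For a.e. $t$, we have $\max\rho(t)<1$ and
$$\int_\Omega|\nabla\varphi|^2+\Big(f''(\rho(t))+\frac{\mu(t)}{2\rho(t)}\Big)\varphi^2\ge0\qquad\text{for all }\varphi\in V.$$

**(c)** At a.e. $t$, the functions $\rho$ and $\mu$ have approximate time derivatives, in $W$ and $H$ respectively. With these derivatives, (1.1) holds as written.

To describe the limit with $\gamma=0$, define for $0\le z\in H$
$$\mathcal D=\{v\in W:0<v<1\text{ a.e.},\ f'(v)\in H\},\qquad \mathcal C(z)=\{v\in\mathcal D:-\Delta v+f'(v)=z/\sqrt v\}.$$
Given a sequence $\rho_n$, let $K(t)$ be the set of all limits in $H$ of $\rho_{n_k}(t_k)$, where $n_k\to\infty$ and $t_k\to t$.

**Theorem 2 (the unforced joint limit).** Assume (A1), (A2). Let $(\varepsilon_n,\delta_n)\to(0,0)$, and let $(\mu_n,\rho_n)$ be any solutions with $\gamma=0$ satisfying (1.5) for all $T$. After passing to a subsequence, the following hold.

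**(a)** $w_n\to w$ in $C([0,T];H)$ for all $T$, where $w(0)=w_0$ and $w\in H^1_{\rm loc}((0,\infty);H)\cap L^2_{\rm loc}((0,\infty);W)$. For $t$ outside a countable set, $K(t)$ is a nonempty compact connected subset of $\mathcal C(w(t))$. There are probability measures $\nu_t$ on $K(t)$ such that, for a.e. $t$,
$$2w_t=\int v^{-1/2}\Delta\big(v^{-1/2}w\big)\,d\nu_t(v).\tag{1.7}$$

**(b)** $(\mu_n,\rho_n)$ converges strongly to a dissipative global solution of (1.1) in each of these cases:

1. $f$ is strictly convex;
2. $f$ is analytic and $d=1$;
3. $f$ is analytic, $\Omega$ is a ball, and the solutions are radial;
4. $f$ is analytic and $f''>-\Lambda$, where $\Lambda$ is the first positive Neumann eigenvalue of $\Omega$.

**(c)** Let $f$ be analytic and $\Omega$ arbitrary. For a.e. $t$, either $K(t)$ is a single point, or for every $v\in K(t)$ the Neumann operator $-\Delta+f''(v)+\frac12w(t)v^{-3/2}$ has at least two nonpositive eigenvalues. If the first alternative holds a.e., the conclusion of (b) holds.

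For the potential (1.4), Theorem 1 and cases 2 and 3 allow every $\chi$. Case 4 allows $\chi<2+\Lambda/2$.

Neither theorem assumes $\inf\rho_0>0$. Our estimates also remove this assumption when $\delta$ is fixed.

**Proposition 3.** Assume (A1), (A2), fix $\delta>0$, and take $\gamma=0$ and $\varepsilon_n\to0$. Along a subsequence, $\mu_n\rightharpoonup\mu$ in $L^2(0,T;V)$ and $\rho_n\rightharpoonup\rho$ in $H^1(0,T;H)\cap L^2(0,T;W)$, for all $T$. The limit satisfies (1.3), $\rho\mu\in W^{1,1}(0,T;V^*)$, and
$$2\langle(\rho\mu)_t,\varphi\rangle+(\nabla\mu,\nabla\varphi)=\int_\Omega\mu\rho_t\varphi\quad(\varphi\in V),\qquad\rho(0)=\rho_0,\quad(\rho\mu)(0)=\rho_0\mu_0.$$

We do not claim uniqueness. We also do not decide whether the second alternative of Theorem 2(c) can occur on a set of positive measure. The microforce in Theorem 1 serves to exclude it; the limit problem itself has no forcing.

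**Sources of the method.** The quantity $\rho\mu^2=w^2$ is already used in [6]. The study of $K(t)$ through a dissipation measure follows ideas of [7, 8]. That analyticity excludes ordered arcs of equilibria is known in monotone dynamics, from work of Jiang and Yu and of Hirsch [9]. Compare also Schätzle's existence theorem [11] for a different quasistationary phase-field system. The cost $A$ below is the Freidlin–Wentzell action. The main additional step is a variational choice of the microforce which puts a stable, hence isolated, point in the connected set $K(t)$.

## 2. Viscous trajectories

Fix $r\in(0,1/4]$ such that $f'\le-1$ on $(0,2r]$, and put $y(t)=\min\{t/\delta,r\}$.

A *trajectory* on a time interval is a pair $(\mu,\rho)$ that has the properties (1.5) on compact subintervals, solves (1.2), and satisfies $\rho(t)\ge y(t)$. Its microforce $\gamma$ is *defined* by (1.3). Its *cost* on an interval $I$ is
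$$A(I)=\frac1{2\delta}\int_I\|\gamma\|^2dt.$$

At every time, a trajectory satisfies $0\le\mu(t)\in V$ and $y(t)\le\rho(t)\in\mathcal D$, by continuity and Fatou's lemma. We call any such pair a *state at time $t$*. Trajectories with matching states can be concatenated.

**Lemma 4.** Let $a$ be measurable with $0<a_0\le a\le a_1$, and let $b\in L^\infty(t_0,t_1;L^6)$ and $c\in L^\infty(t_0,t_1;H)$. For given $u(t_0)\in V$, the equation
$$u_t=a\Delta u+b\cdot\nabla u+cu$$
has a unique solution in $H^1(t_0,t_1;H)\cap L^2(t_0,t_1;W)$. Its norm is at most $C\|u(t_0)\|_V$, where $C$ depends only on $\Omega$, $a_0$, and upper bounds for the coefficient norms and $t_1-t_0$.

*Proof.* By compact embeddings, for every $\eta>0$,
$$\|b\cdot\nabla u+cu\|\le C(\|\nabla u\|_{L^3}+\|u\|_{L^\infty})\le\eta\|\Delta u\|+C_\eta\|u\|.$$
Testing with $u-\Delta u$ therefore gives $\frac d{dt}\|u\|_V^2+a_0\|\Delta u\|^2\le C\|u\|_V^2$. The equation then bounds $u_t$. The same estimates hold for Galerkin approximations with Neumann eigenfunctions, which gives existence. ∎

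**Lemma 5.**

(a) A solution with $\gamma=0$ and the properties (1.5) which starts from a state is a trajectory.

(b) Any $\rho$ on $[t_0,t_1]$ with the properties required of a trajectory, together with any $0\le\mu(t_0)\in V$, determines a trajectory.

(c) From every state at time $t_0$ there are trajectories on $[t_0,t_1]$ of arbitrarily small cost.

*Proof.* (a) On $\{\rho<y\}$ we have
$$\delta(y-\rho)_t-\Delta(y-\rho)=\delta y'+f'(\rho)-\mu\le0.$$
Testing with $(y-\rho)^+$ gives $\rho\ge y$.

(b) Solve (1.2) for $\mu$ by Lemma 4. Testing with $-\mu^-$ shows that $\int_\Omega(\rho+\varepsilon/2)(\mu^-)^2$ is nonincreasing. Hence $\mu\ge0$.

(c) On a short interval $[t_0,t_0+\tau]$ prescribe
$$\rho(t)=\rho(t_0)+\frac{4(t-t_0)}{\delta}\Big(\frac12-\rho(t_0)\Big).$$
Since $y(t_0)\le1/4$, we have $\rho(t)\ge y(t_0)+(t-t_0)/\delta\ge y(t)$. Also $f_1'(\rho(t))$ lies between $f_1'(\rho(t_0))$ and $f_1'(1/2)$. So (b) applies, and the cost tends to zero with $\tau$. The function $\rho(t_0+\tau)$ is bounded away from $0$ and $1$. Continue with $\gamma=0$, using [2, Theorem 2.1] and (a). ∎

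### Basic estimates

For a trajectory define
$$s=(\rho+\varepsilon/2)^{1/2},\quad w=s\mu,\quad R=-\Delta\rho+f'(\rho)-\mu,\quad\mathcal E=E(\rho)-2(s,w).$$
Equation (1.2) reads $2sw_t=\Delta\mu$. Testing with $\mu$ gives
$$\|w(t_1)\|^2+\int_{t_0}^{t_1}\|\nabla\mu\|^2dt=\|w(t_0)\|^2.\tag{2.1}$$
Testing with $\varphi/s$, where $\varphi\in W$, gives
$$\|w_t\|_{W^*}\le C_\eta\|\nabla\mu\|\,(1+\|\nabla\rho\|)\qquad\text{whenever }\rho(t)\ge\eta>0.\tag{2.2}$$
This estimate does not involve $\rho_t$.

Testing with $1$ gives $(s,w_t)=0$, so $\frac d{dt}2(s,w)=(\mu,\rho_t)$. By the chain rule for convex functionals, $\mathcal E'=(R,\rho_t)$. Expanding $\|\gamma\|^2=\|\delta\rho_t+R\|^2$, we obtain, for $I=[t_0,t_1]$,
$$\mathcal E(t_1)+m(I)=\mathcal E(t_0)+A(I),\tag{2.3}$$
where
$$m(I):=\frac12\int_I\Big(\delta\|\rho_t\|^2+\frac{\|R\|^2}\delta\Big)dt\ \ge\ \int_I\|R\|\,\|\rho_t\|\,dt\ \ge\ \int_I|\mathcal E'|\,dt.\tag{2.4}$$

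The standard inequality $(-\Delta v,f_1'(v))\ge0$ and elliptic regularity give
$$\|v\|_W+\|f'(v)\|\le C\big(1+\|-\Delta v+f'(v)\|\big),\qquad v\in\mathcal D.\tag{2.5}$$

Now let the trajectory start from $(\mu_0,\rho_0)$ at time $0$. By (2.1), and since $f$ is bounded below,
$$\mathcal E(t)\ge\tfrac12\|\nabla\rho(t)\|^2-C,\qquad\mathcal E(0)\le E(\rho_0)<\infty.\tag{2.6}$$
This constant does not depend on the cost. If $A([0,\infty))\le A_0$, then (2.3) yields
$$\sup_t\big(\|w\|+\|\rho\|_V\big)+\int_0^\infty\|\nabla\mu\|^2dt+m([0,\infty))\le C.\tag{2.7}$$
From here on, constants may depend on $A_0$, but not on $\varepsilon$ or $\delta$. In particular,
$$\int_0^\infty\|R\|^2dt\le C\delta,\qquad\int_0^{\eta\delta}\|\rho_t\|\,dt\le C\sqrt\eta.\tag{2.8}$$

For a small fixed $\eta<r$, (2.8) gives $\int_\Omega\rho(t)\ge\frac12\int_\Omega\rho_0$ when $t\le\eta\delta$. At later times $\rho\ge\eta$. Hence $\|s(t)\|$ is bounded below. The mean $\bar\mu$ satisfies $\bar\mu\|s\|\le\|w\|+C\|\mu-\bar\mu\|$, so Poincaré's inequality gives
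$$\|\mu(t)\|_V\le C\big(1+\|\nabla\mu(t)\|\big).\tag{2.9}$$

## 3. Compactness of $w_n$ and the initial layer

**Lemma 6.** Let $\varepsilon_n\to0$ and $\delta_n\in(0,1]$. Consider trajectories on $[0,\infty)$ starting from $(\mu_0,\rho_0)$, with total costs at most $A_0$. Along a subsequence, $w_n\to w$ in $L^2(0,T;H)$ for all $T$, and
$$w_n(t_n)\rightharpoonup w(t)\ \text{ in }H\qquad\text{whenever }t_n\to t\ge0.\tag{3.1}$$
The function $w$ is weakly continuous, is strongly continuous at $0$, and satisfies $w(0)=w_0$. If $w$ is strongly continuous everywhere, then $w_n\to w$ in $C([0,T];H)$.

*Proof.* On $[\tau,T]$ with $\tau>0$ we have $\rho_n\ge\min\{\tau,r\}$. By (2.2), $\partial_tw_n$ is bounded in $L^2(\tau,T;W^*)$. By (2.7) and (2.9),
$$\nabla w_n=s_n\nabla\mu_n+\frac{\mu_n\nabla\rho_n}{2s_n}$$
is bounded in $L^2(\tau,T;L^{3/2})$. The embedding $W^{1,3/2}\subset H$ is compact. The Aubin–Lions lemma [12] and the Arzelà–Ascoli theorem give a subsequence converging in $L^2(\tau,T;H)\cap C([\tau,T];W^*)$ for all $\tau,T$. With the uniform bound in $H$, this proves convergence in $L^2(0,T;H)$, and also (3.1) and weak continuity for $t>0$.

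Let $t_n\to0$, and let $\hat w$ be a weak cluster point of $w_n(t_n)$. Fix $\eta\in(0,r)$ and put $t_n'=\min\{t_n,\eta\delta_n\}$. By (2.2),
$$\|w_n(t_n)-w_n(t_n')\|_{W^*}\le C_\eta\sqrt{t_n}\to0.$$
On $[0,t_n']$ we use the identity
$$(s^3w)_t=\tfrac12s^2\Delta\mu+\tfrac32sw\rho_t,$$
which contains no negative power of $s$. For $\varphi\in W$, (2.7) and (2.8) give
$$\big|\big((s_n^3w_n)(t_n')-(s_n^3w_n)(0),\varphi\big)\big|\le C_\varphi(\sqrt{t_n}+\sqrt\eta).$$
Moreover, $\|s_n^3(t)-\rho_0^{3/2}\|\le C(\sqrt\eta+\varepsilon_n)$ for $t\le t_n'$. Consequently
$$\big|\big(\rho_0^{3/2}(\hat w-w_0),\varphi\big)\big|\le C_\varphi\sqrt\eta.$$
Since $\eta$ is arbitrary and $\rho_0>0$ in $\Omega$, we get $\hat w=w_0$. This proves (3.1) at $t=0$, with $w(0):=w_0$.

If $t_k\downarrow0$, choose increasing $n_k$ with $\|w_{n_k}(t_k)-w(t_k)\|_{W^*}\to0$. Then $w(t_k)\rightharpoonup w_0$. The convergence is strong, because $\|w(t_k)\|\le\|w_0\|$ by (2.1).

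Finally, suppose that $w$ is strongly continuous. The nonincreasing functions $\|w_n(\cdot)\|$ converge to the continuous function $\|w(\cdot)\|$ at $0$ and in $L^2_{\rm loc}$. Hence they converge locally uniformly. So the convergence in (3.1) is strong, which proves the last assertion. ∎

**Proof of Proposition 3.** The solutions are trajectories by Lemma 5(a). With $\delta$ fixed, (2.5), (2.7) and (2.9) bound $\mu_n$ and $\rho_n$ in the stated spaces, and $f'(\rho_n)$ in $L^2(0,T;H)$. Along a subsequence, $\rho_n\to\rho$ in $C([0,T];H)$ and a.e. Fatou's lemma gives $0<\rho<1$ a.e. Hence $f'(\rho_n)\rightharpoonup f'(\rho)$, and (1.3) passes to the limit.

By Lemma 6, $\mu_n=w_n/s_n\to w/\sqrt\rho$ strongly in $L^2(\tau,T;H)$ for all $\tau>0$. We can therefore pass to the limit, for positive times, in
$$\partial_t\big((\varepsilon_n+2\rho_n)\mu_n\big)=\Delta\mu_n+\mu_n\partial_t\rho_n.$$
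The limit of the right side belongs to $L^1(0,T;V^*)$, since $\mu\rho_t\in L^1(0,T;L^{3/2})$. Finally, $\rho\mu=\sqrt\rho\,w\to\rho_0\mu_0$ in $H$ as $t\to0$. ∎

## 4. The joint limit

Every $v\in\mathcal C(z)$ satisfies $v\ge2r$, as one sees by testing with $(2r-v)^+$. Thus (2.5) gives
$$v\ge2r,\qquad\|v\|_W+\|f'(v)\|\le C(1+\|z\|)\qquad\text{for }v\in\mathcal C(z).\tag{4.1}$$

**Lemma 7.** Suppose that $r\le v_k\in\mathcal D$, $0\le z_k\to z$ in $H$, $0\le\varepsilon_k\to0$, and
$$-\Delta v_k+f'(v_k)-z_k(v_k+\varepsilon_k/2)^{-1/2}\to0\quad\text{in }H.$$
Then a subsequence converges uniformly and in $V$ to some $v\in\mathcal C(z)$, with $E(v_k)\to E(v)$. If $z\in L^\infty$, then $\max v<1$ and the convergence holds in $W$.

*Proof.* By (2.5), $v_k$ is bounded in $W$ and $f'(v_k)$ is bounded in $H$. A subsequence converges weakly in $W$, hence uniformly and in $V$. Fatou's lemma gives $v\in\mathcal D$. Then $f'(v_k)\rightharpoonup f'(v)$, so $v\in\mathcal C(z)$. The energies converge because
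$$|f_1(v_k)-f_1(v)|\le\big(|f_1'(v_k)|+|f_1'(v)|\big)|v_k-v|.$$

If $z$ is bounded, choose $r^*<1$ with $f'>\|z\|_{L^\infty}/\sqrt r$ on $[r^*,1)$. Testing with $(v-r^*)^+$ gives $v\le r^*$. Then $f'(v_k)\to f'(v)$ uniformly, and so $\Delta v_k\to\Delta v$ in $H$. ∎

**Proposition 8.** In the setting of Lemma 6, assume also that $\delta_n\to0$. Along a subsequence the following hold.

(a) All assertions of Theorem 2(a) are true. The norm of $w$ in $L^2(\tau,T;W)$ is bounded in terms of $\tau,T,A_0$ and the data.

(b) The exceptional countable set $N$ contains $0$ and can be chosen so that $m_n(I_n)\to0$ whenever both endpoints of $I_n$ tend to some $t\notin N$.

(c) If $K(t)=\{\rho(t)\}$ for a.e. $t$, the trajectories converge strongly to the global solution $(w/\sqrt\rho,\rho)$. It is dissipative if the total costs tend to zero.

*Proof.* By (2.7), all $\rho_n(t)$ lie in one compact subset of $H$. Choose a subsequence such that:

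- Lemma 6 applies;
- $\rho_n(q)$ converges in $H$ for every rational $q>0$;
- $R_n(t)\to0$ in $H$ for a.e. $t$, which is possible by (2.8);
- the measures $m_n$ converge weakly-$*$ to a finite measure $m_\infty$.

Let $N$ consist of $0$ and the atoms of $m_\infty$. Since $\limsup m_n(I)\le m_\infty(I)$ for compact intervals $I$, assertion (b) follows.

*Step 1: the relaxed equation.* For $v,\varphi\in W$ with $r\le v\le2$, put
$$B_v\varphi=v^{-1/2}\Delta(v^{-1/2}\varphi)=\operatorname{div}(v^{-1}\nabla\varphi)+c_v\varphi,\qquad c_v=v^{-1/2}\Delta(v^{-1/2}).$$
The operator $B_v$ is symmetric in $H$ with domain $W$, and $\|B_v\varphi\|\le C(1+\|v\|_W^2)\|\varphi\|_W$.

Let $v_n=\rho_n+\varepsilon_n/2$. For $t\ge\delta_n$ we have $2\partial_tw_n=B_{v_n}w_n$. At these times $\|\mu_n\|\le C$, so (2.5) gives $\|v_n\|_W\le C(1+\|R_n\|)$. Let
$$G_n=\{t\ge\delta_n:\|R_n(t)\|\le1\}.$$
By (2.8),
$$\int_{[0,\infty)\setminus G_n}(1+\|R_n\|^2)\,dt\le C\delta_n.\tag{4.2}$$

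For $t\in G_n$, the function $v_n(t)$ lies in a fixed set
$$X=\{v\in W:r\le v\le2,\ \|v\|_W\le C_1\}.$$
This set is compact in the metric of $H$. Convergence in $X$ implies weak convergence in $W$ and strong convergence in $W^{1,4}\cap C(\overline\Omega)$. Hence $(z,v)\mapsto(z,B_v\varphi)$ is continuous on $H\times X$.

Push Lebesgue measure on $G_n$ forward by $t\mapsto(t,v_n(t))$. Along a further subsequence, these measures converge locally weakly-$*$ on $[0,\infty)\times X$. By (4.2), the limit has the form $dt\otimes\nu_t$ with probability measures $\nu_t$. From now on $K(t)$ refers to this subsequence. Every point $(t,v)$ in the support of the limit has $v\in K(t)$. So $\nu_t$ is carried by $K(t)$ for a.e. $t$.

For $\zeta\in C_c^\infty(0,\infty)$, $\varphi\in W$ and large $n$,
$$-2\int\zeta'\,(w_n,\varphi)\,dt=\int\zeta\,(w_n,B_{v_n}\varphi)\,dt.$$
By (4.2), the times outside $G_n$ contribute $o(1)$ to the right side. On $G_n$, the functions $B_{v_n}\varphi$ are bounded in $H$. We may thus replace $w_n$ by $w$, and approximate $w$ in $L^2(0,T;H)$ by continuous functions. In the limit,
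$$2\frac d{dt}(w,\varphi)=\big(w,\operatorname{div}(a\nabla\varphi)+c\varphi\big),\qquad a=\int v^{-1}d\nu_t,\quad c=\int c_v\,d\nu_t.\tag{4.3}$$
Here $a\in L^\infty(0,\infty;W)$, $1/2\le a\le1/r$, and $c\in L^\infty(0,\infty;H)$.

*Step 2: regularity.* On $G_n$ we have $\|w_n\|_V\le C\|\mu_n\|_V$. So $\mathbf 1_{G_n}w_n$ is bounded in $L^2(0,T;V)$, and so is its limit $w$. By (4.3), $w$ is a variational solution, in $L^2(0,T;V)\cap H^1(0,T;V^*)$, of the Neumann problem
$$2w_t=\operatorname{div}(a\nabla w)+cw.$$
In particular $w\in C([0,T];H)$, and Lemma 6 gives $w_n\to w$ in that space.

Variational solutions are determined by their initial values, since $|(cu,u)|\le\eta\|\nabla u\|^2+C_\eta\|u\|^2$. Choose $t_0\in(0,\tau)$ with $\|w(t_0)\|_V^2\le C/\tau$, and apply Lemma 4 from time $t_0$. This bounds $w$ in $H^1(\tau,T;H)\cap L^2(\tau,T;W)$. Equation (4.3) now becomes (1.7).

*Step 3: $K(t)$ is connected.* For $0<h<t$, set
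$$K_h=\bigcap_j\overline{\bigcup_{n\ge j}\rho_n([t-h,t+h])}.$$
This compact set contains $p=\lim\rho_n(q)$, for a rational $q\in(t-h,t+h)$.

Suppose two disjoint open sets cover $K_h$. For large $n$ they cover the connected set $\rho_n([t-h,t+h])$, which must then lie in the one containing $p$. The other open set therefore misses $K_h$. So $K_h$ is connected. The decreasing intersection $K(t)=\bigcap_hK_h$ is nonempty, compact and connected.

*Step 4: $K(t)\subset\mathcal C(w(t))$ for $t\notin N$.* Suppose $v\in K(t)\setminus\mathcal C(w(t))$. By Lemma 7 and Step 2, there is $\kappa>0$ such that, for large $n$,
$$|t'-t|\le\kappa\ \text{ and }\ \|\rho_n(t')-v\|\le2\kappa\quad\Longrightarrow\quad\|R_n(t')\|\ge\kappa.$$
Along a subsequence take $t_n\to t$ with $\rho_n(t_n)\to v$, and put $I_n=[t_n,t_n+\delta_n]$.

If $\rho_n$ stays within distance $2\kappa$ of $v$ on $I_n$, then $m_n(I_n)\ge\kappa^2/2$. Otherwise it travels a distance at least $\kappa$ while $\|R_n\|\ge\kappa$, and (2.4) gives $m_n(I_n)\ge\kappa^2$. Both cases contradict (b). This completes the proof of (a).

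*Step 5: proof of (c).* Now $\rho_n(t)\to\rho(t)$ in $H$ for a.e. $t$, and $\nu_t$ is the Dirac mass at $\rho(t)$. Put $\mu=w/\sqrt\rho$. Steps 2 and 4, together with (4.1), show that $(\mu,\rho)$ is a global solution.

By (2.5), (2.8) and (2.9), $\rho_n$ is bounded in $L^2(0,T;W)$. Interpolation gives $\rho_n\to\rho$ in $L^2(0,T;V)$.

Also $\mu_n\to\mu$ strongly in $L^2(\tau,T;H)$ and weakly in $L^2(0,T;V)$. Testing the first equation of (1.6) with $\mu$ shows that the limit satisfies (2.1). By continuity of $w$, this includes $t_0=0$. Therefore
$$\int_0^T\|\nabla\mu_n\|^2dt=\|w_n(0)\|^2-\|w_n(T)\|^2\longrightarrow\int_0^T\|\nabla\mu\|^2dt,$$
and the gradients converge strongly. By (2.9), the functions $\|\mu_n\|^2$ are then equi-integrable on $(0,T)$. Hence $\mu_n\to\mu$ in $L^2(0,T;V)$.

Finally, Lemma 7 gives $\mathcal E_n(t)\to E(\rho(t))-2\int_\Omega(\rho\mu)(t)$ for a.e. $t$. If the costs tend to zero, dissipativity follows from (2.3). ∎

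## 5. Isolated equilibria and the proof of Theorem 2

Suppose that $f$ is analytic. Let $U=\{v\in W:\min v>0,\ \max v<1\}$. Since $W\subset C(\overline\Omega)$, the set $U$ is open and the map
$$\Psi:U\times H\to H,\qquad\Psi(v,z)=-\Delta v+f'(v)-zv^{-1/2},$$
is analytic.

Fix $0\le z\in L^\infty$. By Lemma 7, $\mathcal C(z)$ is a subset of $U$ and is compact in $W$. So the topologies of $H$ and $W$ agree on it. For $v\in\mathcal C(z)$, the operator
$$L_v=D_v\Psi(v,z)=-\Delta+f''(v)+\tfrac12zv^{-3/2}$$
is self-adjoint with domain $W$ and has a bounded potential. Its eigenvalues $\lambda_1(v)<\lambda_2(v)\le\cdots$ are continuous under uniform convergence of the potential. Its first eigenfunction is positive.

If $\ker L_v=0$, then $v$ is isolated in $\mathcal C(z)$ by the inverse function theorem.

Suppose instead that $\ker L_v=\mathbb R\psi$, and that $\ell\in W^*$ satisfies $\ell(\psi)\ne0$. Consider the system
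$$\Psi(u,z')=g\psi,\qquad\ell(u-v)=\theta\tag{5.1}$$
for $(u,g)\in U\times\mathbb R$. Its linearization in $(u,g)$ is invertible, because the range of $L_v$ is $\psi^\perp$. So for $(\theta,z')$ near $(0,z)$ in $\mathbb R\times H$, it has a unique solution $u(\theta,z'),g(\theta,z')$ near $(v,0)$, and this solution is analytic. The zeros of $\Psi$ near $(v,z)$ correspond exactly to the zeros of $g$.

If $v$ is not isolated in $\mathcal C(z)$, the zeros of $g(\cdot,z)$ accumulate at $0$. Then $g(\cdot,z)$ vanishes identically near $0$, and
$$u(\theta,z)\in\mathcal C(z),\qquad\ell(u(\theta,z))=\ell(v)+\theta\qquad\text{for all small }|\theta|.\tag{5.2}$$

**Lemma 9.** Let $f$ be analytic and $0\le z\in L^\infty$.

(a) Every $v\in\mathcal C(z)$ with $\lambda_2(v)>0$ is isolated in $\mathcal C(z)$.

(b) If $d=1$, then $\mathcal C(z)$ is finite. If $\Omega$ is a ball and $z$ is radial, then $\mathcal C(z)$ has finitely many radial elements.

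*Proof.* (a) Let $Z$ be the set of non-isolated points with $\lambda_2>0$. At a non-isolated point, $0$ is an eigenvalue. There, $\lambda_2>0$ is equivalent to $\lambda_1=0$. Hence $Z$ is closed, and so compact.

Suppose $Z\neq\emptyset$, and let $v$ maximize $\ell(v)=\int_\Omega v$ on $Z$. The kernel of $L_v$ is spanned by a positive function, so (5.2) applies. For small $\theta>0$, the point $u(\theta,z)$ is non-isolated and has $\lambda_2>0$. It thus belongs to $Z$, contradicting maximality.

(b) For $d=1$, let $\ell$ be evaluation at an endpoint. In the radial case, work in the radial subspaces of $W$ and $H$, and let $\ell$ be the boundary value.

A kernel element annihilated by $\ell$ solves a second-order linear ODE with zero Cauchy data, so it vanishes. Hence (5.2) applies at every non-isolated point. If such points existed, maximizing $\ell$ over their compact set would give the same contradiction as in (a). A compact set of isolated points is finite. ∎

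**Proof of Theorem 2.** By Lemma 5(a), the solutions are trajectories of cost zero. Proposition 8 gives (a). By Proposition 8(c), part (b) follows once $K(t)$ is a single point for a.e. $t$.

In case 1, the map $v\mapsto f'(v)-z/\sqrt v$ is strictly increasing. Testing the difference of two equations shows that $\mathcal C(z)$ has at most one element.

In the other cases, note that $w(t)\in W\subset L^\infty$ for a.e. $t$, so Lemma 9 applies. In cases 2 and 3, $K(t)$ is finite and connected. In case 4, the min–max principle gives $\lambda_2(v)\ge\Lambda+\min_{\overline\Omega}f''(v)>0$. Every point of the connected set $K(t)$ is then isolated. This proves (b).

If the connected set $K(t)$ has more than one point, none of its points is isolated. Lemma 9(a) then gives $\lambda_2\le0$ on $K(t)$. Together with Proposition 8(c), this proves (c). ∎

## 6. Proof of Theorem 1

### Step 1: choice of the microforce

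Fix $M\ge1$. Given $\varepsilon$ and $\delta$, divide time into the intervals $I_k=[k\sqrt\delta,(k+1)\sqrt\delta]$, $k\ge0$. Start from $(\mu_0,\rho_0)$, and suppose the trajectory has been constructed up to time $k\sqrt\delta$. Among all trajectories on $I_k$ starting from the current state, consider
$$\mathcal J_k=\mathcal E\big((k+1)\sqrt\delta\big)+M\,A(I_k).$$
By (2.6), $\inf\mathcal J_k>-\infty$. By Lemma 5(c) and (2.3), $\inf\mathcal J_k\le\mathcal E(k\sqrt\delta)$. Choose a trajectory on $I_k$ with
$$\mathcal J_k\le\inf\mathcal J_k+2^{-k}\delta.\tag{6.1}$$
Summing over $k$ and using (2.6), we obtain a global trajectory with
$$A([0,\infty))\le C_0/M,\tag{6.2}$$
where $C_0$ does not depend on $\varepsilon$, $\delta$ or $M$.

Do this for each $(\varepsilon_n,\delta_n)$, and apply Proposition 8 with $A_0=C_0$.

### Step 2: $K(t)$ is a single stable point

Fix $t\notin N$ with $z=w(t)\in L^\infty$. Almost every $t$ has these properties. Write $F(u)=E(u)-2(z,\sqrt u)$.

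Let $[p_n,q_n]$ be an interval of the $n$-th partition containing $t$. By (2.8), its first half contains a time $t_n$ with $\|R_n(t_n)\|^2\le C\sqrt{\delta_n}$. By Lemma 7, along a subsequence,
$$\rho_n(t_n)\to v\ \text{ in }W,\qquad v\in K(t)\subset\mathcal C(z),\qquad\mathcal E_n(t_n)\to F(v).\tag{6.3}$$

We claim that $\lambda_1(v)\ge0$. Suppose instead that $L_v\psi=-\lambda\psi$, with $\lambda>0$, $\psi\in W$ and $\|\psi\|=1$.

*A cheap descent from $v$.* For small $\beta>0$ define
$$\alpha(\tau)=\beta^2\tau\quad(0\le\tau\le1),\qquad\alpha(\tau)=\beta^2e^{\lambda(\tau-1)}\quad(1\le\tau\le S),$$
where $S$ is determined by $\alpha(S)=\beta$. In $H$ we have
$$\Psi(v+\alpha\psi,z)=-\lambda\alpha\psi+O(\alpha^2).$$
Thus $\alpha'\psi+\Psi(v+\alpha\psi,z)$ is $O(\beta^2)$ on $[0,1]$ and $O(\alpha^2)$ on $[1,S]$. Since $\int_1^S\alpha^4d\tau\le\beta^4/(4\lambda)$,
$$\mathcal A:=\frac12\int_0^S\|\alpha'\psi+\Psi(v+\alpha\psi,z)\|^2d\tau=O(\beta^4).$$
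On the other hand, $F(v+\beta\psi)=F(v)-\lambda\beta^2/2+O(\beta^3)$. Fix $\beta$ so small that the path $v+\alpha\psi$ lies in $U$, stays above $3r/2$, and satisfies
$$F(v+\beta\psi)+M\mathcal A\le F(v)-\kappa\tag{6.4}$$
for some $\kappa>0$.

*A competitor in (6.1).* Follow the chosen trajectory on $[p_n,t_n]$. Then prescribe
$$\tilde\rho_n(t_n+\delta_n\tau)=\rho_n(t_n)+\alpha(\tau)\psi,\qquad0\le\tau\le S.$$
For large $n$ we have $t_n+S\delta_n<q_n$. By (6.3), $\tilde\rho_n\ge r$ and $\tilde\rho_n$ is bounded away from $1$. Lemma 5(b) therefore supplies the corresponding $\tilde\mu_n$.

For $t'\in[t_n,t_n+S\delta_n]$, (2.1) and (2.2) give
$$\|\tilde w_n(t')\|\le\|w_n(t_n)\|,\qquad\|\tilde w_n(t')-w_n(t_n)\|_{W^*}\le C\sqrt{S\delta_n}.$$
Recall that $w_n(t_n)\to z$ in $H$. For any times $t_n'$ in these intervals, it follows that $\tilde w_n(t_n')\rightharpoonup z$ and $\limsup\|\tilde w_n(t_n')\|\le\|z\|$. Hence $\tilde w_n\to z$ strongly in $H$, uniformly on these intervals.

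Consequently
$$\tilde\gamma_n(t_n+\delta_n\tau)\to\alpha'(\tau)\psi+\Psi(v+\alpha(\tau)\psi,z)\quad\text{in }L^\infty(0,S;H).$$
So the cost of this piece tends to $\mathcal A$, and its final energy tends to $F(v+\beta\psi)$.

Complete the competitor up to time $q_n$ with cost at most $\delta_n$, using Lemma 5(c). By (2.3), this raises the energy by at most $\delta_n$. Now (6.1) and (6.4) give
$$\mathcal E_n(q_n)+MA_n([p_n,q_n])\le MA_n([p_n,t_n])+F(v)-\kappa+o(1).$$
With (6.3), this implies $\mathcal E_n(q_n)\le\mathcal E_n(t_n)-\kappa+o(1)$. But (2.4) and Proposition 8(b) give
$$|\mathcal E_n(q_n)-\mathcal E_n(t_n)|\le m_n([p_n,q_n])\to0.$$
This contradiction proves the claim.

Thus $\lambda_2(v)>\lambda_1(v)\ge0$, and $v$ is isolated in $\mathcal C(z)$ by Lemma 9(a). Since $K(t)$ is connected and contains $v$, we conclude that $K(t)=\{v\}$.

By Proposition 8(c), the trajectories converge strongly to a global solution $(\mu^M,\rho^M)$. It satisfies $\lambda_1(\rho^M(t))\ge0$ for a.e. $t$. Write $w^M=\sqrt{\rho^M}\mu^M$.

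### Step 3: making the cost vanish

For $M=j=1,2,\dots$, choose a trajectory $(\hat\mu_j,\hat\rho_j)$ from the convergent subsequence of Step 2. Take its index $n_j>n_{j-1}$ so large that
$$\|\hat w_j-w^j\|_{C([0,j];H)}+\|\hat\rho_j-\rho^j\|_{L^1(0,j;H)}\le2^{-j}.\tag{6.5}$$
By (6.2), its microforce satisfies $\int_0^\infty\|\hat\gamma_j\|^2dt\le2C_0\delta_{n_j}/j$. Apply Proposition 8 to this new sequence, obtaining a subsequence, a limit $w$, and sets $K(t)$.

By (6.5), for a.e. $t$ we have $w^j(t)\to w(t)$ and $\hat\rho_j(t)-\rho^j(t)\to0$ in $H$. The $w^j$ are bounded in $L^2(\tau,T;W)$ uniformly in $j$, by Proposition 8(a). So Fatou's lemma gives $\liminf_j\|w^j(t)\|_W<\infty$ for a.e. $t$.

Thus, for a.e. $t$, there is a further subsequence along which $w^j(t)\to w(t)$ uniformly. By Lemma 7 we may also assume $\rho^j(t)\to v$ in $W$. Then $v\in K(t)$. The potentials of the linearized operators converge uniformly, so $\lambda_1(v)\ge0$. As before, $K(t)=\{v\}$.

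Proposition 8(c) now yields a dissipative global solution with properties (a) and (b).

### Step 4: the equation in its original form

Let $\Sigma\subset U\times H$ be the set of pairs $(v,z)$ with $0\le z\in L^\infty$, $v\in\mathcal C(z)$ and $\lambda_1(v)\ge0$. We show that $\Sigma$ is covered by countably many graphs of analytic maps $\Phi_i:O_i\to U$, with $O_i\subset H$ open.

Near a point with $\lambda_1>0$, the zero set of $\Psi$ is one such graph.

Near a point with $\lambda_1=0$, use (5.1). Since $v$ is isolated, $g(\cdot,z)$ has a zero of some finite order $k$ at $0$. Hence $\partial_\theta^kg\ne0$ near $(0,z)$. Every nearby zero of $g$ therefore lies in one of the sets
$$\{\partial_\theta^jg=0,\ \partial_\theta^{j+1}g\ne0\},\qquad0\le j<k.$$
By the implicit function theorem, each of these sets is locally an analytic graph $\theta=\Theta(z')$. Since all the spaces are separable, countably many graphs suffice.

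Up to a null set, $(0,\infty)$ is thus the union of the measurable sets
$$T_i=\{t:w(t)\in O_i,\ \rho(t)=\Phi_i(w(t))\}.$$
Almost every $t\in T_i$ is a density point of $T_i$ at which $w$ is differentiable in $H$. At such a time, $\Phi_i(w)$ is differentiable in $W$ and $w/\sqrt{\Phi_i(w)}$ is differentiable in $H$. These functions agree with $\rho$ and $\mu$ on $T_i$, so their derivatives are the approximate derivatives of $\rho$ and $\mu$. The product rule gives
$$2\rho\mu_t+\mu\rho_t=2\sqrt\rho\,w_t=\Delta\mu.$$
This proves (c) and completes the proof of Theorem 1. ∎
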